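\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=3.0cm,bottom=3.0cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Simple closed geodesics by a dimension count]
{Simple closed geodesics of generic metrics\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rademacher's theorem that in dimensions $n\ge 3$
the prime closed geodesics of a generic Riemannian or reversible Finsler
metric on a compact manifold are simple and pairwise disjoint. No bumpy
metrics theorem is needed: an intersection solves $4n-2$ equations in $3n$
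unknowns, and conformal changes of the metric make these equations
independent. The proof works in the $C^r$-topology for all $r\ge 2$, also
in the Finsler case, and within each conformal class.
\end{abstract}

\maketitle

\section{Results}

Let $M$ be a compact smooth manifold without boundary and let
$2\le r\le\infty$. A \emph{reversible Finsler metric of class $C^r$} is a
function $f:TM\to\R$ with $f(av)=|a|f(v)$ for $a\in\R$, such that off the
zero section $f$ is positive and $C^r$, and $f^2$ has positive definite
Hessian on each fibre. The \emph{$C^r$-topology} is that of
$C^r$-convergence on the unit sphere bundle of an auxiliary smooth
Riemannian metric. We identify a Riemannian metric $g$ with its norm
$f(v)=\sqrt{g(v,v)}$; this gives the usual $C^r$-topology on Riemannian
metrics.

A closed geodesic $c:S^1\to M$ is \emph{prime} if it is not a multiple cover
of a shorter one, and \emph{simple} if it is injective. Two closed geodesics
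are \emph{geometrically distinct} if their traces differ. A property holds
for a \emph{generic} element of a space of metrics if the exceptions lie in a
countable union of closed sets with empty interior. The Riemannian metrics of
class $C^r$ form a Baire space, and so do the reversible Finsler metrics,
hence in both cases the generic metrics are dense.

The purpose of this note is a short proof of the following

\begin{theorem}\label{thm:main}
Let $n=\dim M\ge 3$ and $2\le r\le\infty$. Let $\F$ be the space of
Riemannian metrics, or the space of reversible Finsler metrics, of class $C^r$
on $M$ with the $C^r$-topology. Then for a generic $f\in\F$ every prime closed
geodesic is simple, and any two geometrically distinct closed geodesics have
disjoint traces.

The same holds if $\F$ is any subspace of these spaces which is invariant
under the conformal changes $f\mapsto e^uf$, $u\in C^\infty(M)$.
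\end{theorem}

The last sentence applies to a conformal class, and to the smooth metrics
with the $C^r$-topology. The first part is due to
Rademacher~\cite[Thm.~1]{R1}, who assumes $r\ge4$ in the Finsler case. His
proof starts from the bumpy metrics theorem of Abraham~\cite{Ab} and
Anosov~\cite{An} and from a reversible version of its Finsler
analogue~\cite{RT}. This leaves finitely many closed geodesics below a given
length, which are then moved apart by an explicit deformation of the metric.
For smooth Riemannian metrics in a conformal class the statement is also the
one-dimensional case of a theorem of White~\cite[Thm.~17]{Wh} on minimal
immersions. Recently Dahinden and de~Pooter~\cite{DP} treated Hamiltonian
flows which include those of non-reversible Finsler metrics, and
Rademacher~\cite{R2} treated generic potentials, using work of
Bernard~\cite{Be}. All these proofs rest on a theorem asserting that closed
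orbits are generically non-degenerate.

We use neither non-degeneracy nor finiteness, and we construct no deformation.
An intersection or a self-intersection yields two geodesic loops at one point
(Lemma~\ref{lem:eight}). Such a \emph{figure eight} is described by $3n$
parameters subject to $4n-2$ closing conditions. A first variation formula
(Lemma~\ref{lem:variation}) shows that these conditions become independent
when finitely many conformal parameters are added (Lemma~\ref{lem:regular}).
Since $3n<4n-2$, they have no solution for most values of these parameters.
Riemannian and Finsler metrics are handled at once, and neither the dimension
$n=3$ nor points of higher multiplicity need separate treatment. Apart from
the Legendre transformation, the tools are the differentiable dependence of
flows on parameters, the implicit function theorem, and the fact that a
$C^1$-image in $\R^N$ of a manifold of dimension $<N$ has measure zero.

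The techniques have well-known models. Parametric transversality for closed
geodesics goes back to \cite{Ab} and \cite{An}. Dimension counts have been
used to exclude coincidences of periodic billiard trajectories by Petkov and
Stoyanov~\cite{PS}, and double points of pseudoholomorphic curves by Oh and
Zhu~\cite{OZ}. Perturbing by a function on $M$ near a point which is visited
only once is a device also used in \cite{Wh}, \cite{AB} and \cite{Be}; our free
times correspond to the \emph{neat times} of the last two papers. The duality
argument in Lemma~\ref{lem:regular} follows the pattern of
\cite[Sec.~3.2]{MS}. What is added here is that, applied directly to figure
eights, these ideas give Theorem~\ref{thm:main} in a single step.

\section{Varying a single geodesic segment}

We describe geodesics in canonical coordinates $(x,p)$ on $T^*M$,
cf.~\cite[Sec.~14.8]{BCS}. Let $H(x,p)=\max\{p\cdot v\,;\,v\in T_xM,\ f(v)=1\}$
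be the dual norm of $f$, and put $L=f^2/2$, $K=H^2/2$. In the Riemannian case
$H^2=\sum g^{ij}p_ip_j$. Off the zero sections the Legendre transformation
$p=L_v$ is a $C^1$-diffeomorphism, under which $K_p=v$ and $K_x=-L_x$. By the
inverse function theorem $H$ is therefore $C^2$ off the zero section and
depends continuously on $f$ in the $C^2$-topology, and $K_{pp}=L_{vv}^{-1}$ is
positive definite. The unit speed geodesics are the projections to $M$ of the
orbits of the Hamiltonian vector field $X_H=(H_p,-H_x)$ on the level $H=1$.
For a function $u$ on $M$ the dual norm of $e^{-u}f$ is $e^uH$.

Since $H$ is homogeneous of degree one in $p$, we have $p\cdot H_p=H$, and the
flow of $X_H$ commutes with the dilations of the fibres, which are generated by
$R=(0,p)$. Hence it induces a flow $\phi^f_t$ on the compact manifold
\[
S=(T^*M-\{\text{zero section}\})/\R^{>0},\qquad \dim S=2n-1,
\]
which does not depend on $f$. The symplectic form
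$\omega=\sum dx_i\wedge dp_i$ satisfies $\omega(X_G,\cdot)=dG$ for every
function $G$.

\begin{lemma}\label{lem:variation}
Let $\gamma(t)=(c(t),p(t))$, $t\in[0,T]$, be an orbit of $X_H$ on the level
$H=1$. Let $\xi(t)=(Y(t),P(t))$ solve the linearized equation
$\dot\xi=DX_H\,\xi$ along $\gamma$, and assume that
$\omega(X_H,\xi(T))=\omega(R,\xi(T))=0$.

\smallskip
(a) For $u\in C^\infty(M)$ let $\gamma_s$ be the orbit of the Hamiltonian
$e^{su}H$ with $\gamma_s(0)=\gamma(0)$, and put
$\eta^u=\partial_s|_{s=0}\,\gamma_s(T)$. Then
\[
\omega(\eta^u,\xi(T))=\int_0^T du(Y(t))\,dt\,.
\]

(b) If $Y$ is tangent to $c$ on a non-empty open interval, then $\xi=0$.
\end{lemma}

In the Riemannian case $Y$ is just a Jacobi field orthogonal to $c$.

\begin{proof}
Let $\eta$ solve $\dot\eta=DX_H\,\eta+X_G$ along $\gamma$ for some function
$G$. The bilinear form $\omega(DX_H\,\cdot\,,\cdot)$ is the Hessian of $H$ in
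the coordinates $(x,p)$, so it is symmetric. This gives
\begin{equation}\label{eq:pairing}
\frac{d}{dt}\,\omega(\eta,\xi)=\omega(X_G,\xi)=dG(\xi)\,.
\end{equation}
The fields $X_H$ and $R$ are invariant under the flow, hence they solve the
equation with $G=0$. So for all $t$
\begin{equation}\label{eq:normal}
dH(\xi)=\omega(X_H,\xi)=0\,,\qquad p\cdot Y=-\omega(R,\xi)=0\,.
\end{equation}

(a) The field $\eta=\partial_s|_{s=0}\,\gamma_s$ solves the equation with
$G=uH$, and $\eta(0)=0$. We have $dG(\xi)=H\,du(Y)+u\,dH(\xi)=du(Y)$, and the
claim follows by integrating Equation~\eqref{eq:pairing}.

(b) Since $p\cdot\dot c=H=1$ and $p\cdot Y=0$, the field $Y$ vanishes on the
interval. There the linearized equation $\dot Y=H_{px}Y+H_{pp}P$ gives
$H_{pp}P=0$, and Equation~\eqref{eq:normal} gives $H_p\cdot P=0$. Thus
$K_{pp}P=H\,H_{pp}P+(H_p\cdot P)H_p=0$, and $P=0$. A solution of a linear
differential equation which vanishes at one time vanishes identically.
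\end{proof}

\section{Intersections and figure eights}

Let $Z$ be the manifold of all $\zeta=(z_1,z_2,T_1,T_2,\sigma)$, where
$z_1,z_2\in S$ lie over the same point of $M$, where $T_1,T_2>0$, and where
$\sigma$ is one of the two permutations of $\{1,2\}$. Then
\[
\dim Z=n+2(n-1)+2=3n\,.
\]
We call $\zeta\in Z$ a \emph{figure eight} of $f$ if
\begin{equation}\label{eq:eight}
\phi^f_{T_1}(z_1)=z_{\sigma(1)}\,,\qquad \phi^f_{T_2}(z_2)=z_{\sigma(2)}\,.
\end{equation}
Its \emph{loops} are the geodesics $c_i:[0,T_i]\to M$ obtained by projecting
$\phi^f_t(z_i)$. A time $t\in(0,T_i)$ is \emph{free} for $c_i$ if
$c_j(s)=c_i(t)$ holds only for $(j,s)=(i,t)$.

\begin{lemma}\label{lem:eight}
If $f$ has two geometrically distinct closed geodesics which meet, or a prime
closed geodesic which is not simple, then $f$ has a figure eight both of whose
loops have a free time.
\end{lemma}

\begin{proof}
We parametrize by arc length. In the first case we take as loops the two
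underlying prime closed geodesics, started at a common point, and
$\sigma=\mathrm{id}$. In the second case we cut the geodesic at two parameter
values with the same image, and $\sigma$ is the transposition. In either case
the loops together form a geodesic immersion $c:\Gamma\to M$, where $\Gamma$
consists of two circles or of one.

Let $s,t\in\Gamma$ be distinct with $c(s)=c(t)$. Then $\dot c(s)$ and
$\dot c(t)$ are linearly independent. Otherwise $\dot c(s)=\pm\dot c(t)$, and
by reversibility and uniqueness of geodesics $c(s+\tau)=c(t\pm\tau)$ for all
$\tau$. If $s,t$ lie on different circles, the two traces then coincide. If
they lie on the same circle, the plus sign implies that the geodesic is not
prime, and the minus sign implies $\dot c((s+t)/2)=0$. Each of these is a
contradiction.

So in a chart the map $(s',t')\mapsto c(s')-c(t')$ is an immersion at $(s,t)$,
and hence injective near $(s,t)$. The pairs $(s,t)$ in question are therefore
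isolated, and there are at most countably many. Thus all but countably many
times of each loop are free.
\end{proof}

\section{Perturbing a figure eight}

We fix a sequence $u_1,u_2,\ldots$ of smooth functions which is dense in
$C^1(M)$. For $f\in\F$ and $\lambda\in\R^N$ let
\[
f_\lambda=e^{-(\lambda_1u_1+\dots+\lambda_Nu_N)}f\in\F\,.
\]
We call a pair $(f,\zeta)\in\F\times Z$ \emph{$N$-regular} if the map
\begin{equation}\label{eq:endpoint}
(\lambda,\tau_1,\tau_2)\in\R^N\times\R^2\longmapsto
\big(\phi^{f_\lambda}_{\tau_1}(z_1),\phi^{f_\lambda}_{\tau_2}(z_2)\big)
\in S\times S
\end{equation}
has surjective differential at $(0,T_1,T_2)$.

The flow $\phi_t^{f_\lambda}$ is generated by a vector field which is $C^1$ in
$(\lambda,z)$ and depends continuously on $f$ in the $C^1$-topology on compact
sets. Therefore $(\lambda,t,z)\mapsto\phi_t^{f_\lambda}(z)$ is a $C^1$-map,
and this map and its differential are continuous in $(f,\lambda,t,z)$,
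cf.~\cite[Ch.~V]{Ha}. In particular Equation~\eqref{eq:eight} defines a closed
subset of $\F\times Z$, and the $N$-regular pairs form an open subset.

\begin{lemma}\label{lem:regular}
If both loops of a figure eight $\zeta$ of $f$ have a free time, then
$(f,\zeta)$ is $N$-regular for some $N$.
\end{lemma}

\begin{proof}
Let $\gamma_i:[0,T_i]\to T^*M$ be the orbit on the level $H=1$ which lies over
$c_i$, and let $V_i$ be the tangent space of $T^*M$ at $\gamma_i(T_i)$. With
$\eta_i^u\in V_i$ as in Lemma~\ref{lem:variation} we claim that the vectors
\[
(R,0),\quad(0,R),\quad(X_H,0),\quad(0,X_H),\quad
(\eta_1^{u_k},\eta_2^{u_k}),\ k\ge1,
\]
span $V_1\oplus V_2$. This suffices. Indeed, the vectors with $k\le N$ and the
first four then already span for some $N$. Under the projection to $S\times S$
the first two are mapped to zero, and the others to the partial derivatives of
the map~\eqref{eq:endpoint}.

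The form $\omega\oplus\omega$ is non-degenerate, so we have to show that a
vector $(\xi_1,\xi_2)$ which is $\omega\oplus\omega$-orthogonal to all these
vectors is zero. Extend $\xi_i$ to a solution $(Y_i(t),P_i(t))$ of the
linearized equation along $\gamma_i$. Lemma~\ref{lem:variation}(a) gives
\begin{equation}\label{eq:test}
\int_0^{T_1}du(Y_1(t))\,dt+\int_0^{T_2}du(Y_2(t))\,dt=0
\end{equation}
for $u=u_1,u_2,\ldots$, and hence by continuity for all $u\in C^1(M)$.

Let $t_1$ be a free time for $c_1$. Choose $C^1$-coordinates
$(x_1,\ldots,x_n)$ around $c_1(t_1)$ in which $c_1(t)=(t,0,\ldots,0)$ for $t$
in an open interval $J\ni t_1$. The compact set
$c_1([0,T_1]-J)\cup c_2([0,T_2])$ does not contain $c_1(t_1)$, so it misses a
small open coordinate box $U$ around this point. For $j\ge2$ and
$\beta\in C^1(M)$ with compact support in $U$ we insert $u=\beta x_j$ into
Equation~\eqref{eq:test}. Since $x_j=0$ along $c_1|J$ we obtain
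\[
\int_J\beta(c_1(t))\,dx_j(Y_1(t))\,dt=0\,.
\]
As $\beta$ is arbitrary, $dx_j(Y_1(t))=0$ for all $j\ge2$ and all $t$ near
$t_1$. So $Y_1$ is tangent to $c_1$ near $t_1$, and $\xi_1=0$ by
Lemma~\ref{lem:variation}(b). In the same way $\xi_2=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $E_N\subset\F\times Z$ be the set of $N$-regular pairs $(f,\zeta)$ for
which $\zeta$ is a figure eight of $f$, and let $\B_N\subset\F$ be its
projection. By Lemma~\ref{lem:eight} and Lemma~\ref{lem:regular} every metric
for which the conclusion of the theorem fails lies in some $\B_N$. It remains
to show that $\B_N$ is a countable union of closed sets and has empty interior.

The set $E_N$ is the intersection of a closed and an open subset of the
metrizable space $\F\times Z$, hence a countable union of closed sets. Since
$Z$ is a countable union of compact sets, we can assume that each of these
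closed sets lies in $\F\times C$ for some compact $C\subset Z$. Then its
projection to $\F$ is closed. This proves the first assertion.

For the second we fix $f\in\F$, put $Q=S\times S$, and consider the $C^1$-map
\[
\Phi:\R^N\times Z\longrightarrow Q\times Q\,,\qquad
\Phi(\lambda,\zeta)=
\Big(\big(\phi^{f_\lambda}_{T_1}(z_1),\phi^{f_\lambda}_{T_2}(z_2)\big),\,
\big(z_{\sigma(1)},z_{\sigma(2)}\big)\Big)\,.
\]
Let $O$ be the open set of all $(\lambda,\zeta)$ for which
$(f_\lambda,\zeta)$ is $N$-regular. Note that $(f_\lambda)_\mu=f_{\lambda+\mu}$.
So at each point of $O$ the derivative of the first component of $\Phi$ with
respect to $(\lambda,T_1,T_2)$ is surjective, while the second component does
not depend on these variables. Hence $\Phi|O$ is transverse to the diagonal
$\Delta\subset Q\times Q$, which has codimension $4n-2$. By the implicit
function theorem
\[
\Sigma=O\cap\Phi^{-1}(\Delta)=\{(\lambda,\zeta)\,;\,(f_\lambda,\zeta)\in E_N\}
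\]
is empty or a $C^1$-submanifold of dimension
\begin{equation}\label{eq:count}
N+3n-(4n-2)=N-(n-2)<N\,.
\end{equation}
Its projection to $\R^N$ is the set $\{\lambda\,;\,f_\lambda\in\B_N\}$, which
therefore has measure zero. So there are arbitrarily small $\lambda$ with
$f_\lambda\notin\B_N$. Since $f_\lambda\to f$ in $\F$ as $\lambda\to0$, the
metric $f$ is not an interior point of $\B_N$.
\end{proof}

\begin{remark}[Surfaces and families]
The assumption $n\ge3$ enters only in Equation~\eqref{eq:count}. For $n=2$ the
count gives $\dim\Sigma=N$, in agreement with the fact that transverse
crossings of non-degenerate closed geodesics on a surface persist.

For $n\ge4$ there is room for parameters. Let $(f^a)_{a\in A}$ be a smooth
family of smooth reversible Finsler metrics, parametrized by a manifold $A$ of
dimension at most $n-3$. Then for a generic $u\in C^\infty(M)$ the conclusion
of Theorem~\ref{thm:main} holds for all the metrics $e^uf^a$ simultaneously.
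To see this, replace $\F$ by $C^\infty(M)$ and $Z$ by $A\times Z$ in the proof
above. The count becomes $\dim\Sigma=N+\dim A-(n-2)<N$.
\end{remark}

\end{document}
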